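\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theo}{Theorem}[section]
\newtheorem{pr}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{re}{Remark}[section]
\newcommand{\E}{\mathbb{E}}
\newcommand{\wt}{\widetilde}

\begin{document}

\title{On the martingale property in correlated stochastic volatility models: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Mijatovi\'c and Urusov (2012c), for perfect correlation, and Bernard, Cui and McLeish (2017), for arbitrary correlation, give deterministic criteria for a stochastic exponential driven by a one-dimensional diffusion to be a martingale or a uniformly integrable martingale. We give a short proof of these criteria under the same assumptions. It rests on the fact that a continuous local martingale converges wherever it is bounded on one side, applied to the test functions that appear in the criteria. The proof needs no F\"ollmer measure, separating times, zero-one law or Feller test, and it uses neither the Markov property nor uniqueness in law. It works on any probability space and for each fixed time horizon.
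\end{abstract}

\section{Introduction}

In a stochastic volatility model, the discounted stock price $Z$ is the stochastic exponential of $\int b(Y)\,dW^{(1)}$, where $Y$ is a diffusion whose driving noise has correlation $\rho$ with $W^{(1)}$. It may fail to be a true martingale (Sin (1998), Lions and Musiela (2007)). For $\rho=1$, exact criteria are due to Delbaen and Shirakawa (2002), Blei and Engelbert (2009), and Mijatovi\'c and Urusov (2012c), the last using the separating times of Cherny and Urusov (2006). The main result of Bernard, Cui and McLeish (2017), their Propositions 4.1 and 4.2,\footnote{Numbers refer to the arXiv version of that paper.} decides the martingale and the uniformly integrable martingale property for all $-1\le\rho\le1$.

Their proof has three layers. The F\"ollmer measure, constructed on a canonical space as in Carr, Fisher and Ruf (2014), reduces the problem to the finiteness of $\int b^2(Y_u)\,du$ for an auxiliary diffusion. A zero-one law decides the finiteness near each endpoint. The classification of exit behavior and Feller's test (Karatzas and Shreve (1991), Section 5.5) then settle nine cases. The zero-one law is itself a substantial result. Engelbert and Tittel (2002) prove it by the Ray-Knight theorem and Jeulin's lemma, and Mijatovi\'c and Urusov (2012a) by the Ray-Knight theorem or Williams' time reversal. Khoshnevisan, Salminen and Yor (2006) and Cui (2014) reduce it to Feller's boundary test by a time change, under additional assumptions. Coron, M\'el\'eard and Villemonais (2017) use the strong Markov property, the Green function and a second moment bound. Desmettre, Leobacher and Rogers (2021), who allow reflection, also reach a martingale criterion through an auxiliary diffusion, a time change and the boundary test. For multi-dimensional models, see Bayraktar and Xing (2026).

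This paper replaces all three layers by optional stopping and martingale convergence. The criteria involve a test function $v_b\ge0$ for which
\[
v_b(Y_t)-\int_0^t b^2(Y_u)\,du
\]
is a local martingale, and we use this process in two ways. First, it is a difference of two non-negative terms. If either term is bounded along a path, the local martingale converges, so the other term is bounded too. These two sentences prove the zero-one law, and lead to the necessity of the criteria. Second, the criteria say that $v_b$ is bounded on the sublevel sets of a Lyapunov function. Sufficiency then follows from two applications of Markov's inequality. Every measure we use has a density with respect to the original one, so no auxiliary diffusion has to be constructed or identified.

The criteria are not new, and neither are the general tools. The one-sided convergence argument is the one behind L\'evy's extension of the Borel-Cantelli lemma (see Liptser and Shiryaev (1989), Chapter 2), although we have not seen it applied to $v_b$. The Lyapunov method is Khasminskii's (2012). Local changes of measure are used by Sin (1998), Cheridito, Filipovi\'c and Yor (2005), and Blanchet and Ruf (2016). Closest to our sufficiency proof is Criens (2020), who combines these last two ideas for non-explosive It\^o processes, under the analogue of condition (1) of Theorem \ref{main} below. He also uses the standard device of proving necessity under the measure with density $Z_T$. Lemma \ref{reach} is an endpoint version of a theorem of Bruggeman and Ruf (2016), for which we give a different proof.

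Section \ref{s2} fixes the setting and states the textbook facts that we use. Section \ref{s3} classifies the convergence of the integral functional. Section \ref{s4} proves the main result. Section \ref{s5} gives two examples, and Section \ref{s6} closes with some remarks.

\section{The stochastic exponential and three local martingales}\label{s2}

\subsection{Probabilistic setup}

Let $(\Omega,\mathcal F,(\mathcal F_t),P)$ be any stochastic basis satisfying the usual conditions. Let $W$ and $W^{(1)}$ be $(\mathcal F_t)$-Brownian motions with $\langle W,W^{(1)}\rangle_t=\rho t$, where $-1\le\rho\le1$. Let $J=(\ell,r)$ with $-\infty\le\ell<r\le\infty$. The continuous adapted $[\ell,r]$-valued process $Y$ solves
\begin{equation}\label{sde}
dY_t=\mu(Y_t)\,dt+\sigma(Y_t)\,dW_t,\qquad Y_0=x_0\in J,
\end{equation}
up to its exit time $\zeta\in(0,\infty]$ from $J$, and is absorbed afterwards. Throughout, the Borel functions $\mu,\sigma,b:J\to\mathbb R$ satisfy
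\begin{equation}\label{cond}
\sigma\neq0\text{ on }J,\qquad \frac1{\sigma^2},\ \frac{\mu}{\sigma^2},\ \frac{b^2}{\sigma^2}\in L^1_{loc}(J).
\end{equation}

We recall two standard facts on continuous semimartingales (Revuz and Yor (1999), Ch.~VI, 1.5--1.7), applied to $Y$ before $\zeta$. It\^o's formula holds for $C^1$ functions whose derivative is locally absolutely continuous. For Borel $f\ge0$ and $t<\zeta$, the occupation times formula reads
\[
\int_0^tf(Y_u)\,du=\int_J\frac{f(y)}{\sigma^2(y)}\,\Lambda_t^y\,dy,
\]
where the local time $y\mapsto\Lambda^y_t$ is bounded and has compact support in $J$. So $Y$ spends no time in Lebesgue null sets before $\zeta$, and
\[
\varphi_t:=\int_0^{t\wedge\zeta}b^2(Y_u)\,du,\qquad t\in[0,\infty],
\]
is finite for $t<\zeta$. As a $[0,\infty]$-valued process, $\varphi$ is continuous. The discounted stock price is
\begin{equation}\label{Z}
Z_t=\exp\Big\{\int_0^tb(Y_u)\,dW^{(1)}_u-\frac12\varphi_t\Big\},\qquad t<\zeta,
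\end{equation}
with $Z_t=\lim_{u\uparrow\zeta}Z_u$ for $\zeta\le t\le\infty$. The limit exists by Lemma \ref{basic}.

If $b=0$ a.e., then $\varphi\equiv0$ and $Z\equiv1$. We exclude this case except in Theorem \ref{main}, and fix $c\in J$ such that $\{b\ne0\}$ has positive Lebesgue measure on each side of $c$. For $x\in J$, the scale function and the test functions are
\begin{align*}
s(x)&=\int_c^x\exp\Big\{-\int_c^y\frac{2\mu}{\sigma^2}(u)\,du\Big\}dy,\\
v(x)&=\int_c^x\frac{2(s(x)-s(y))}{s'(y)\sigma^2(y)}\,dy,\qquad
v_b(x)=\int_c^x\frac{2(s(x)-s(y))\,b^2(y)}{s'(y)\sigma^2(y)}\,dy.
\end{align*}
The function $s$ is strictly increasing. The functions $v$ and $v_b$ are non-negative and monotone on each side of $c$. Values at an endpoint $e\in\{\ell,r\}$ are defined as limits. By the choice of $c$,\footnote{Thus our endpoint values agree with the convention of Bernard, Cui and McLeish (2017). When $s(e)$ is finite, they are given by the same integrals with $x=e$, and their finiteness does not depend on $c$.}
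\begin{equation}\label{inf}
|s(e)|=\infty\quad\Longrightarrow\quad v(e)=v_b(e)=\infty.
\end{equation}
All three functions have locally absolutely continuous derivatives. With $\mathcal Lf=\frac12\sigma^2f''+\mu f'$, differentiation gives
\begin{equation}\label{gen}
\mathcal Ls=0,\qquad \mathcal Lv=1,\qquad \mathcal Lv_b=b^2\qquad\text{a.e. on }J.
\end{equation}
Define $\wt s,\wt v,\wt v_b$ in the same way from the drift
\[
\wt\mu:=\mu+\rho b\sigma.
\]
This drift also satisfies \eqref{cond}, because $2|b/\sigma|\le1+b^2/\sigma^2$.

\subsection{Properties of continuous local martingales}

Choose $\ell_k\downarrow\ell$ and $r_k\uparrow r$ with $\ell<\ell_k<x_0<r_k<r$, and put
\[
\zeta_k=\inf\{t: Y_t\notin(\ell_k,r_k)\text{ or }t+\varphi_t\ge k\}.
\]
Then $\zeta_k<\zeta$ and $\zeta_k\uparrow\zeta$. Suppose that $M$ is continuous on $[0,\zeta)$ and is a martingale when stopped at any $\zeta_k$. The Dambis-Dubins-Schwarz theorem\footnote{Revuz and Yor (1999), Ch.~V, Theorem 1.7. To pass from $[0,\zeta)$ to $[0,\infty)$, apply it to $M_{\gamma(u)}$, where $\gamma(u)=(\zeta_{k-1}+k(u-k+1))\wedge\zeta_k$ for $u\in[k-1,k]$ and $\zeta_0=0$.} gives $M_t=M_0+B_{\langle M\rangle_t}$ for $t<\zeta$, with a Brownian motion $B$ on an extension of the space. Since $B$ is unbounded in both directions,
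\begin{equation}\label{one}
\begin{gathered}
\text{$M$ has a finite limit at $\zeta$ along almost every path}\\
\text{on which it is bounded above or bounded below.}
\end{gathered}
\end{equation}

\begin{lem}\label{basic}
The process $Z$ is a non-negative supermartingale on $[0,\infty]$, and $\{Z_t>0\}=\{\varphi_t<\infty\}$ a.s. for $t\in[0,\infty]$. If $\tau$ is a stopping time and $\varphi_\tau$ is bounded by a constant, then $\E^P[Z_\tau]=1$.
\end{lem}

\begin{proof}
For $t<\zeta$ we have $\log Z_t=B_{\varphi_t}-\varphi_t/2$, and $B_u/u\to0$ as $u\to\infty$. So $Z$ has a finite limit at $\zeta$, which is zero exactly when $\varphi_\zeta=\infty$. If $\varphi_\tau$ is bounded, then $Z$ stopped at $\tau$ is the stochastic exponential of a continuous martingale with bounded quadratic variation. It is therefore a uniformly integrable martingale (Novikov's criterion). Taking $\tau=\zeta_k$ and using Fatou's lemma gives the supermartingale property.
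\end{proof}

In particular, $\E^P[Z_\tau]=1$ if and only if $Z$ stopped at $\tau$ is a uniformly integrable martingale.

Let $\tau$ be a stopping time and $Q\ll P$ a probability measure. We call $(Q,\tau)$ a \emph{stopped solution with drift $\mu$} if the three processes
\begin{equation}\label{three}
s(Y_t),\qquad v(Y_t)-t,\qquad v_b(Y_t)-\varphi_t,
\end{equation}
stopped at $\tau\wedge\zeta_k$, are $Q$-martingales for every $k$. These stopped processes are bounded. A \emph{stopped solution with drift $\wt\mu$} is defined in the same way using $\wt s,\wt v,\wt v_b$. The next lemma is the only form of Girsanov's theorem that we need.

\begin{lem}\label{gir}
Let $\tau$ be a stopping time with values in $[0,\infty]$.

(i) $(P,\tau)$ is a stopped solution with drift $\mu$.

(ii) If $\E^P[Z_\tau]=1$ and $dQ=Z_\tau\,dP$, then $(Q,\tau)$ is a stopped solution with drift $\wt\mu$.
\end{lem}

\begin{proof}
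Statement (i) follows from It\^o's formula and \eqref{gen}. For (ii), let $f$ be one of $\wt s,\wt v,\wt v_b$, and let $M$ be the corresponding process in \eqref{three}. Before $\zeta$, It\^o's formula gives
\[
dM=(f'\sigma)(Y)\big(dW-\rho b(Y)\,dt\big),\qquad dZ=Zb(Y)\,dW^{(1)},
\]
so that $d(ZM)=M\,dZ+Z(f'\sigma)(Y)\,dW$. Up to $\zeta_k$, the process $M$ is bounded and $Z$ is a uniformly integrable martingale, so the local martingale $ZM$ is a martingale there. For every stopping time $\eta\le\tau\wedge\zeta_k$ we obtain $\E^Q[M_\eta]=\E^P[Z_\eta M_\eta]=M_0$. This is the required martingale property.
\end{proof}

\section{Classification of convergence properties of integral functionals}\label{s3}

For $T\in(0,\infty)$, let $(C_T)$ denote the condition
\[
v(e)=\infty\ \text{ or }\ v_b(e)<\infty,\qquad\text{for each }e\in\{\ell,r\}.
\]
Let $(C_\infty)$ denote the condition that one of the following holds:

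(a) $v_b(r)<\infty$ and $s(\ell)=-\infty$,

(b) $v_b(\ell)<\infty$ and $s(r)=\infty$,

(c) $v_b(r)<\infty$ and $v_b(\ell)<\infty$.

\noindent We write $(\wt C_T)$ for the same conditions on $\wt s,\wt v,\wt v_b$. The lemmas below are stated for the drift $\mu$. They use the dynamics of $Y$ only through \eqref{three}, so they hold equally for $\wt\mu$. Unless stated otherwise, $T\in(0,\infty]$.

\begin{lem}\label{path}
Let $(Q,T)$ be a stopped solution. Then, $Q$-a.s.,
\begin{equation}\label{key}
\{\varphi_T<\infty\}=\Big\{\sup_{t<T\wedge\zeta}v_b(Y_t)<\infty\Big\}.
\end{equation}
If $T=\infty$, then $Y$ leaves every compact subset of $J$, $Q$-a.s.
\end{lem}

\begin{proof}
Let $M$ be $v_b(Y)-\varphi$ stopped at $T$. If either of the two non-negative terms is bounded along a path, then $M$ is bounded on one side. By \eqref{one}, $M$ is then bounded, and hence so is the other term. This proves \eqref{key}. For $T=\infty$, the same argument applied to $v(Y_t)-t$ shows that $v(Y)$ is unbounded on $\{\zeta=\infty\}$. On $\{\zeta<\infty\}$, the process $Y$ leaves $J$ itself.
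\end{proof}

\begin{re}
On $\{\lim_{t\uparrow\zeta}Y_t=e\}$, identity \eqref{key} with $T=\infty$ says that $\varphi_\zeta<\infty$ if and only if $v_b(e)<\infty$. This is the zero-one law discussed in the Introduction.
\end{re}

The next lemma shows that $(C_T)$ is sufficient for $\varphi_T<\infty$, with a bound that does not depend on the measure.

\begin{lem}\label{suff}
If $(C_T)$ holds, then $Q(\varphi_\tau>n)\to0$ as $n\to\infty$, uniformly over all stopped solutions $(Q,\tau)$ with $\tau\le T$.
\end{lem}

\begin{proof}
If $T<\infty$, put $h=v$ and $a=h(x_0)+T$. If $T=\infty$, put $h=s(r)-s$, $h=s-s(\ell)$ or $h=0$ in cases (a), (b) or (c) respectively, and put $a=h(x_0)$. By \eqref{inf}, $h$ is finite on $J$. It is non-negative and continuous, and by $(C_T)$ it tends to infinity at each endpoint where $v_b$ does. Hence, for $K>h(x_0)$,
\[
m_K:=\sup\{v_b(x):x\in J,\ h(x)\le K\}<\infty.
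\]
Optional stopping in \eqref{three} at $\eta=\tau\wedge\zeta_k\wedge\inf\{t<\zeta:h(Y_t)\ge K\}$ gives
\[
\E^Q[h(Y_\eta)]\le a,\qquad \E^Q[\varphi_\eta]\le\E^Q[v_b(Y_\eta)]\le m_K.
\]
By Markov's inequality,
\[
Q(\varphi_{\tau\wedge\zeta_k}>n)\le Q(h(Y_\eta)\ge K)+Q(\varphi_\eta>n)\le\frac aK+\frac{m_K}n.
\]
Let $k\to\infty$, then $n\to\infty$, and then $K\to\infty$.
\end{proof}

For necessity on a finite horizon, we need to know that an endpoint where $v$ is finite can be reached in the available time.

\begin{lem}\label{reach}
Let $T\in(0,\infty)$, and let $(Q,T)$ be a stopped solution. If $v(e)<\infty$ at an endpoint $e$, then $Q(Y_T=e)>0$.
\end{lem}

\begin{proof}
By symmetry take $e=r$. Then $s(r)<\infty$ by \eqref{inf}. For large $N$, choose points $\ell<x_{-1}<x_0<\dots<x_N=r$ whose images under $s$ are equally spaced, where $x_0$ is the starting point. Since $v'/s'$ is strictly increasing, $v$ is a strictly convex function of $s$. So $\delta_i:=v(x_{i+1})-2v(x_i)+v(x_{i-1})>0$, and
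\[
\sum_{i=0}^{N-1}\delta_i=\big(v(r)-v(x_{N-1})\big)-\big(v(x_0)-v(x_{-1})\big)\longrightarrow0\quad\text{as }N\to\infty.
\]
Fix $N$ such that this sum is at most $T/2$. Let $H_i$ be the hitting time of $x_i$, and let $A_i=\{H_i\le2\sum_{j<i}\delta_j\}$. As $A_0=\Omega$ and $A_N\subset\{Y_T=r\}$, it suffices to show that $Q(A_i)>0$ implies $Q(A_{i+1})>0$ for $0\le i<N$.

Choose constants $\alpha,\beta$ such that $g=v+\alpha s+\beta$ satisfies $g(x_{i-1})=0$ and $g(x_{i+1})=2\delta_i$. Then $g(x_i)=\delta_i/2$, and $g\le2\delta_i$ on $[x_{i-1},x_{i+1}]$ by convexity. Let $\eta$ be the first time after $H_i$ at which $Y$ hits $x_{i-1}$ or $x_{i+1}$, capped at $H_i+2\delta_i$. On $A_i$ we have $\eta\le T\wedge\zeta$, and $g(Y_t)-t$ is uniformly bounded on $[H_i,\eta]$. Optional stopping between $H_i\wedge\zeta_k$ and $\eta\wedge\zeta_k$, followed by $k\to\infty$, gives
\[
\E^Q\big[\mathbf 1_{A_i}\big(g(Y_\eta)-(\eta-H_i)\big)\big]=\frac{\delta_i}2\,Q(A_i)>0.
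\]
The integrand is non-positive if $Y_\eta=x_{i-1}$ or $\eta=H_i+2\delta_i$. Hence $A_i\cap\{Y_\eta=x_{i+1}\}$ has positive probability, and this event is contained in $A_{i+1}$.
\end{proof}

\begin{lem}\label{nec}
If $(Q,T)$ is a stopped solution and $Q(\varphi_T<\infty)=1$, then $(C_T)$ holds.
\end{lem}

\begin{proof}
There is nothing to prove if $v_b$ is finite at both endpoints. By symmetry, it suffices to assume $v_b(r)=\infty$ and to deduce $v(r)=\infty$ when $T<\infty$, and (b) when $T=\infty$. By \eqref{key}, we have $\sup_{t<T\wedge\zeta}Y_t<r$, $Q$-a.s.

If $T<\infty$, Lemma \ref{reach} gives $v(r)=\infty$.

If $T=\infty$, then $s(Y)$ is bounded above along almost every path, so $Y$ converges at $\zeta$ by \eqref{one}. Since $Y$ leaves every compact subset of $J$, the limit is $\ell$. Now \eqref{key} gives $v_b(\ell)<\infty$, and so $s(\ell)>-\infty$. If $s(r)$ were also finite, bounded convergence would give $s(x_0)=\lim_k\E^Q[s(Y_{\zeta_k})]=s(\ell)$, which is false. Thus (b) holds.
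\end{proof}

These lemmas are all that the main result requires. Applied under $P$, they also give Theorems 3.1 and 3.2 of Bernard, Cui and McLeish (2017).

\begin{theo}\label{class}
Assume \eqref{cond}, and that $b$ is not a.e. zero.

(i) For each $T\in(0,\infty]$, $P(\varphi_T<\infty)=1$ if and only if $(C_T)$ holds.

(ii) $P(\varphi_\infty=\infty)=1$ if and only if $v_b(\ell)=v_b(r)=\infty$.
\end{theo}

\begin{proof}
Statement (i) follows from Lemmas \ref{gir}(i), \ref{suff} and \ref{nec}. Sufficiency in (ii) follows from the two assertions of Lemma \ref{path}. Conversely, suppose that $v_b(\ell)<\infty$, the other endpoint being symmetric, and fix $x\in(x_0,r)$. The maximal inequality for the non-negative local martingale $s(Y)-s(\ell)$ gives
\[
P\Big(\sup_{t<\zeta}Y_t>x\Big)\le\frac{s(x_0)-s(\ell)}{s(x)-s(\ell)}<1.
\]
Outside this event $v_b(Y)$ is bounded, so $\varphi_\infty<\infty$ by \eqref{key}.
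\end{proof}

\section{Proof of the criteria of Bernard, Cui and McLeish}\label{s4}

The following theorem contains Propositions 4.1 and 4.2 of Bernard, Cui and McLeish (2017).\footnote{Their proof of Proposition 4.1 treats the statement that $\E^P[Z_T]=1$ for all finite $T$ simultaneously. Part (i) gives the equivalence for each single $T$, which implies theirs.} For $\rho=1$, these are Theorems 2.1 and 2.3 of Mijatovi\'c and Urusov (2012c).

\begin{theo}\label{main}
Assume \eqref{cond}, and let $-1\le\rho\le1$.

\noindent(i) Fix $T\in(0,\infty)$. Then $Z$ is a martingale on $[0,T]$, i.e. $\E^P[Z_T]=1$, if and only if one of the following holds:

(1) $\wt v(\ell)=\wt v(r)=\infty$,

(2) $\wt v_b(r)<\infty$ and $\wt v(\ell)=\infty$,

(3) $\wt v_b(\ell)<\infty$ and $\wt v(r)=\infty$,

(4) $\wt v_b(r)<\infty$ and $\wt v_b(\ell)<\infty$.

\noindent(ii) $Z$ is a uniformly integrable martingale, i.e. $\E^P[Z_\infty]=1$, if and only if one of the following holds:

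$(A')$ $b=0$ a.e. on $J$,

$(B')$ $\wt v_b(r)<\infty$ and $\wt s(\ell)=-\infty$,

$(C')$ $\wt v_b(\ell)<\infty$ and $\wt s(r)=\infty$,

$(D')$ $\wt v_b(r)<\infty$ and $\wt v_b(\ell)<\infty$.
\end{theo}

\begin{proof}
If $b=0$ a.e., then $Z\equiv1$ and $(A')$ holds. One of (1)--(4) holds too, because for any $c\in J$ we have $\wt v_b(e)=0$ whenever $\wt v(e)<\infty$. Otherwise, (i) and (ii) together say that, for each $T\in(0,\infty]$,
\[
\E^P[Z_T]=1\quad\Longleftrightarrow\quad(\wt C_T).
\]

For the \textbf{necessity}, suppose that $\E^P[Z_T]=1$, and put $dQ=Z_T\,dP$. By Lemma \ref{gir}, $(Q,T)$ is a stopped solution with drift $\wt\mu$. By Lemma \ref{basic}, $Q(\varphi_T<\infty)=Q(Z_T>0)=1$. Lemma \ref{nec} gives $(\wt C_T)$.

For the \textbf{sufficiency}, suppose that $(\wt C_T)$ holds. Put
\[
\tau_n=T\wedge\inf\{t:\varphi_t\ge n+1\},\qquad dQ_n=Z_{\tau_n}\,dP.
\]
Since $\varphi_{\tau_n}\le n+1$, Lemmas \ref{basic} and \ref{gir} show that $(Q_n,\tau_n)$ is a stopped solution with drift $\wt\mu$. On $\{\varphi_{\tau_n}\le n\}$ we have $\tau_n=T$. Hence, by Lemma \ref{suff},
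\[
1\ge\E^P[Z_T]\ge\E^P\big[Z_{\tau_n}\mathbf 1_{\{\varphi_{\tau_n}\le n\}}\big]=Q_n(\varphi_{\tau_n}\le n)\longrightarrow1.\qedhere
\]
\end{proof}

Their remaining criteria, Propositions 4.3--4.5, concern the positivity of $Z$ and go back to Mijatovi\'c and Urusov (2012b) for $\rho=1$. Apart from the trivial case $Z\equiv1$, they read as follows.

\begin{pr}\label{pos}
Assume \eqref{cond}, and that $b$ is not a.e. zero. For each $T\in(0,\infty]$, $Z_T>0$ a.s. if and only if $(C_T)$ holds. Moreover, $Z_\infty=0$ a.s. if and only if $v_b(\ell)=v_b(r)=\infty$.
\end{pr}

\begin{proof}
Combine Lemma \ref{basic} with Theorem \ref{class}.
\end{proof}

\section{Examples of correlated stochastic volatility models}\label{s5}

\subsection{The $3/2$ model}

Here $J=(0,\infty)$, $\mu(x)=\omega x-\theta x^2$, $\sigma(x)=\xi x^{3/2}$ and $b(x)=\sqrt x$, with $\omega,\xi>0$ and $\theta\in\mathbb R$. Up to a constant factor, $\wt s\,'(y)=y^p\exp\{2\omega/(\xi^2y)\}$, where $p=2(\theta-\rho\xi)/\xi^2$. So $\wt s(0)=-\infty$, and $\wt s(\infty)=\infty$ exactly when $p\ge-1$. If $p<-1$, then $(\wt s(\infty)-\wt s(y))/\wt s\,'(y)\sim y/|p+1|$ as $y\to\infty$, which gives $\wt v(\infty)<\infty$ and $\wt v_b(\infty)=\infty$.

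Theorem \ref{main} and \eqref{inf} recover the known result that $Z$ is a martingale if and only if $\xi^2+2\theta\ge2\rho\xi$, and is never a uniformly integrable martingale. When the inequality fails, $\E^P[Z_T]<1$ for every $T>0$.

\subsection{The Sch\"obel-Zhu model}

Here $J=\mathbb R$, $\mu(x)=\kappa(\theta-x)$, $\sigma(x)=\gamma$ and $b(x)=x$, with $\kappa,\theta,\gamma>0$. Up to a constant factor, $s'(y)=\exp\{\kappa(y-\theta)^2/\gamma^2\}$, so $s(\pm\infty)=\pm\infty$. By \eqref{inf} and Proposition \ref{pos}, $Z_\infty=0$ a.s. Hence $Z$ is not a uniformly integrable martingale for any $\rho$.\footnote{Propositions 5.8 and 5.9(2) of Bernard, Cui and McLeish (2017) state a different conclusion. The computation behind them evaluates the test functions at $0$ rather than at $\ell=-\infty$, and so concerns a volatility absorbed at zero. Their general criteria are not affected.}

\section{Concluding remarks}\label{s6}

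The criteria for the martingale property, uniform integrability and positivity of $Z$ all follow from the three local martingales \eqref{three}. The correlation enters only through the product rule in Lemma \ref{gir}. The proof therefore applies unchanged when $d\langle W,W^{(1)}\rangle_t=\rho(Y_t)\,dt$ before $\zeta$, for a Borel function $\rho:J\to[-1,1]$. It would be interesting to treat in the same way the reflecting boundaries of Desmettre, Leobacher and Rogers (2021), where \eqref{three} acquires boundary terms.

\end{document}
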